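\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\la}{\Lambda^{(s)}_{k}}
\newcommand{\lam}{\bm{\lambda}}
\newcommand{\J}{J_{k,s}(\bm{\lambda})}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\bt}{\bm{t}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Random Diophantine inequalities: a short proof]{Random Diophantine inequalities in few variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Wang and Zhao \cite{SWZ} showed that the number of integer solutions of $|\lambda_1x_1^k+\cdots+\lambda_sx_s^k|<\tau$ in a large box obeys the expected asymptotic formula, with a power saving, for almost all coefficients as soon as $s>k$. We give a short self-contained proof of their theorem, in which the only arithmetic tool is the divisor bound.
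\end{abstract}

\maketitle

\section{Introduction}

Small values of real diagonal forms at integer points have been studied by Fourier analysis since the work of Davenport and Heilbronn \cite{DH}. Fix integers $s>k\geqslant 2$, and consider
\[
F_{\lam}(\x)=\lambda_1x_1^k+\cdots+\lambda_sx_s^k .
\]
Denote by $\la$ the set of $\lam\in(\mathbb{R}\setminus\{0\})^s$ for which $F_{\lam}$ is indefinite. This is no restriction for odd $k$, while for even $k$ it says that both signs occur among the $\lambda_i$. With $|\x|=\max_i|x_i|$, put
\[
N_{\lam}^{(k)}(P;\tau)=\#\{\x\in\mathbb{Z}^s:\ |\x|\leqslant P,\ |F_{\lam}(\x)|<\tau\}.
\]
Unless $F_{\lam}$ is proportional to a rational form, it is natural to compare this number with the corresponding volume, and so to ask whether
\begin{align}\label{asymptotic}
N_{\lam}^{(k)}(P;\tau)\sim 2\tau\J P^{s-k},
\end{align}
where $\J$ is the singular integral defined in \eqref{defJ} below. Freeman \cite{F}, building on ideas of Bentkus and G\"otze \cite{BG}, obtained \eqref{asymptotic} for all such forms with $s>2^k$. For refinements, see Wooley \cite{W}.

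Far fewer variables suffice if a set of $\lam$ of Lebesgue measure zero may be discarded. This was discovered by Br\"udern and Dietmann \cite{BD}.

\begin{theorem}[Br\"udern and Dietmann]\label{thm1}
Let $k\geqslant 2$, $s>2k$ and $\delta=8^{-2k}$. For almost every $\lam\in\la$ one has $\J>0$, and there is $P_0=P_0(\lam,k)$ with
\begin{align}\label{main}
\left|N_{\lam}^{(k)}(P;\tau)-2\tau\J P^{s-k}\right|<P^{s-k-\delta}\qquad(P\geqslant P_0,\ 0<\tau\leqslant 1).
\end{align}
\end{theorem}

Recently Sun, Wang and Zhao \cite[Theorem 1.2]{SWZ} extended this to the whole range $s>k$. Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[Sun, Wang and Zhao]\label{thm2}
Let $s>k\geqslant 2$ and $\delta=\frac{1}{20k}$. For almost every $\lam\in\la$ one has $\J>0$, and there is $P_0=P_0(\lam,k)$ for which \eqref{main} holds.
\end{theorem}

We now describe the argument and its relation to earlier work. From \cite{SWZ} we take the idea of estimating the minor arc integral in mean square over $\lam$. This leads to a sum over pairs $\x,\y$ and an integral over two frequencies $\alpha,\beta$, in which $\alpha x_i^k$ is close to $\beta y_i^k$ for every $i$. In \cite[Section 4]{SWZ} the sum is kept inside the integral. The ratio $\beta/\alpha$, the two integer variables and their greatest common divisor are then decomposed dyadically, and a spacing lemma for fractions is applied.

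We fix $\x,\y$ and integrate first. Apart from diagonal terms, $(\alpha,\beta)$ is confined to a parallelogram of area at most $4D(\x,\y)^{-k}$, where
\begin{align}\label{defD}
D(\x,\y)=\max_{i,j}\,|x_i^2y_j^2-x_j^2y_i^2|^{1/2}.
\end{align}
It is then enough to know that $0<D(\x,\y)\leqslant T$ has $O(T^{s+\eps})$ solutions in positive integers. This statement does not involve $k$ or $P$, and it follows in a few lines from factorising a difference of two squares. The resulting mean square bound is less sharp than that of \cite{SWZ}, but it requires only that the Fourier kernel be bounded and square integrable. We can therefore count solutions with the sharp cut-off $|F_{\lam}(\x)|<\tau$, and the weighted count and final sandwich argument of \cite{BD,SWZ} are not needed. On the major arc, the mean value theorem replaces the asymptotic formula for Weyl sums used in \cite{SWZ}.

The choice of major arc, and the use of monotonicity together with the Borel--Cantelli lemma, come from \cite[Sections 4 and 7]{BD}. Sorting the pairs in a second moment by an angle or a determinant is a familiar device: see \cite{BDKL,HHK} for metric approximation by perfect powers, and \cite{BLS,FS} for random equations. Our counting lemma adapts the bound $O(m^{s/2})$ for the number of $s$-cliques in a graph with $m$ edges (see \cite{Al}), and uses the standard division into vertices of large and small degree (as in \cite{AYZ}). No result from these papers is assumed below.

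Section~\ref{sec:notation} sets up the Fourier integral and states the two main lemmas. They are proved in Sections~\ref{sec:major} and~\ref{sec:minor}, and Theorem~\ref{thm2} is deduced from them in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

Put $e(\alpha)=e^{2\pi i\alpha}$ and $\mathbb{N}=\{1,2,\ldots\}$. Fix an integer $C\geqslant 2$, and set
\[
\la(C)=\{\lam\in\la:\ 1/C\leqslant|\lambda_i|\leqslant C\ \ (1\leqslant i\leqslant s)\}.
\]
An estimate containing $\eps$ is asserted for every $\eps>0$. Implied constants depend at most on $k,s,C$ and $\eps$. Until the end of Section~\ref{sec:minor}, $P\geqslant 2$ is an integer and $0<\tau\leqslant 1$.

Our kernel is
\[
K(\alpha)=\int_{-\tau}^{\tau}e(\alpha t)\,dt=\frac{\sin(2\pi\tau\alpha)}{\pi\alpha}.
\]
The definition and Plancherel's theorem show that
\begin{align}\label{propK}
|K(\alpha)|\leqslant 2\tau,\qquad K(\alpha)=2\tau+O(\tau|\alpha|),\qquad\int_{\mathbb{R}}K(\alpha)^2\,d\alpha=2\tau.
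\end{align}

Points with a zero coordinate will be dealt with in Section~\ref{sec:proof}. For the others, write
\[
\mathcal{X}=\{\x\in\mathbb{Z}^s:\ 1\leqslant|x_i|\leqslant P\ \ (1\leqslant i\leqslant s)\},\qquad S_{\lam}(\alpha)=\sum_{\x\in\mathcal{X}}e(\alpha F_{\lam}(\x)),
\]
and let $N^*_{\lam}$ be the number of $\x\in\mathcal{X}$ with $|F_{\lam}(\x)|<\tau$. The major and minor arcs are
\[
\mathfrak{M}=[-Q,Q],\qquad\mathfrak{m}=\mathbb{R}\setminus\mathfrak{M},\qquad\text{where }Q=P^{\frac13-k}.
\]
When $\mathfrak{D}$ is either of these sets, put
\[
I(\lam;\mathfrak{D})=\lim_{R\to\infty}\int_{\mathfrak{D}\cap[-R,R]}S_{\lam}(\alpha)K(\alpha)\,d\alpha .
\]
Dirichlet's integral $\int_{-R}^{R}K(\alpha)e(\alpha t)\,d\alpha$ tends to $1$, $\frac12$ or $0$ according as $|t|<\tau$, $|t|=\tau$ or $|t|>\tau$. Hence the limit above exists, and
\begin{align}\label{split}
N^*_{\lam}=I(\lam;\mathfrak{M})+I(\lam;\mathfrak{m})
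\end{align}
unless $\lam$ lies on one of the finitely many hyperplanes $F_{\lam}(\x)=\pm\tau$ with $\x\in\mathcal{X}$. These exceptions are harmless, since \eqref{split} will only be used inside an integral over $\lam$. Finally, the singular integral is
\begin{align}\label{defJ}
\J=\int_{\mathbb{R}}V_{\lam}(\beta)\,d\beta,\qquad\text{where }V_{\lam}(\beta)=\int_{[-1,1]^s}e(\beta F_{\lam}(\bt))\,d\bt .
\end{align}

The major arc supplies the main term.

\begin{lemma}\label{major}
For $\lam\in\la(C)$ we have $0<\J\ll 1$ and
\[
I(\lam;\mathfrak{M})=2\tau\J P^{s-k}+O\big(\tau P^{s-k-\frac{1}{3k}}\big).
\]
\end{lemma}

The minor arc is small in mean square.

\begin{lemma}\label{minor}
We have
\[
\int_{\la(C)}|I(\lam;\mathfrak{m})|^2\,d\lam\ll\tau P^{s-k+\eps}+\tau^2P^{2s-2k-\frac{1}{3k}+\eps}.
\]
\end{lemma}

\section{The major arc estimate}\label{sec:major}

\begin{proof}[Proof of Lemma \ref{major}]
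One has $\int_{-1}^{1}e(\gamma t^k)\,dt\ll(1+|\gamma|)^{-1/k}$, by a trivial estimate where $|t|\leqslant|\gamma|^{-1/k}$ and integration by parts elsewhere. As $V_{\lam}$ is a product of $s\geqslant k+1$ such integrals,
\begin{align}\label{boundV}
V_{\lam}(\beta)\ll(1+|\beta|)^{-1-\frac1k}.
\end{align}
Thus $V_{\lam}$ is integrable and $\J\ll 1$. By Fourier inversion, the image under $F_{\lam}$ of Lebesgue measure on $[-1,1]^s$ has a continuous density, whose value at $0$ is $\J$. Being indefinite, $F_{\lam}$ vanishes at some nonzero point of $(-1,1)^s$, and its gradient there is nonzero. The implicit function theorem shows that $\{\bt\in[-1,1]^s:|F_{\lam}(\bt)|<\eta\}$ has volume $\gg_{\lam}\eta$ for small $\eta>0$. Therefore $\J>0$.

Divide $[-P,P]^s$ into unit cubes, and associate with each cube its vertex farthest from the origin. This is a bijection between the cubes and $\mathcal{X}$. On each cube $F_{\lam}$ varies by $O(P^{k-1})$, and so
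\[
S_{\lam}(\beta P^{-k})=\int_{[-P,P]^s}e\big(\beta P^{-k}F_{\lam}(\bt)\big)\,d\bt+O(|\beta|P^{s-1})=P^sV_{\lam}(\beta)+O(|\beta|P^{s-1}).
\]
Together with \eqref{propK}, this gives
\[
S_{\lam}(\beta P^{-k})K(\beta P^{-k})=2\tau P^sV_{\lam}(\beta)+O(\tau|\beta|P^{s-1}).
\]
On substituting $\alpha=\beta P^{-k}$, we find that
\[
I(\lam;\mathfrak{M})=2\tau P^{s-k}\int_{|\beta|\leqslant P^{1/3}}V_{\lam}(\beta)\,d\beta+O\big(\tau P^{s-k-\frac13}\big).
\]
By \eqref{boundV}, the last integral is $\J+O(P^{-\frac{1}{3k}})$.
\end{proof}

\section{The minor arc}\label{sec:minor}

We begin with the counting lemma for the quantity $D(\x,\y)$ defined in \eqref{defD}.

\begin{lemma}\label{count}
For $T\geqslant 1$, the number of pairs $\x,\y\in\mathbb{N}^s$ with $0<D(\x,\y)\leqslant T$ is $O(T^{s+\eps})$.
\end{lemma}

\begin{proof}
Form a graph on $\mathbb{N}^2$ by joining $(a,b)$ and $(c,d)$ when
\[
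n=a^2d^2-b^2c^2\quad\text{satisfies}\quad 0<|n|\leqslant T^2 .
\]
This graph has two properties.
\begin{itemize}
\item[(i)] \emph{It has $O(T^{2+\eps})$ edges.} Indeed, for each value of $n=(ad-bc)(ad+bc)$, the divisor bound leaves $O(T^{\eps})$ choices for the positive integers $ad,bc\leqslant T^2$, and hence $O(T^{\eps})$ choices for $a,b,c,d$.
\item[(ii)] \emph{Each ray from the origin contains at most $T$ non-isolated vertices.} Indeed, the $m$-th point $(a,b)\in\mathbb{N}^2$ on a ray has $\gcd(a,b)=m$. If it has a neighbour, then $m^2\mid n$, whence $m\leqslant T$.
\end{itemize}

Suppose that $0<D(\x,\y)\leqslant T$, and put $p_i=(x_i,y_i)$. Any two of $p_1,\ldots,p_s$ either lie on the same ray or are adjacent. They do not all lie on one ray, so every $p_i$ is adjacent to some $p_j$.

By (i), only $O(T^{1+\eps})$ vertices have degree greater than $T$. The tuples $(p_1,\ldots,p_s)$ made up of such vertices therefore number $O(T^{s+\eps})$. In counting the remaining tuples we may assume, by symmetry, that $p_1$ has degree at most $T$ and that $p_2$ is adjacent to $p_1$. By (i), there are $O(T^{2+\eps})$ choices for $(p_1,p_2)$. Every other $p_i$ is a neighbour of $p_1$ or a non-isolated vertex on the ray through $p_1$, so by (ii) it can be chosen in at most $2T$ ways. The total is again $O(T^{s+\eps})$.
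\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
The Fej\'er kernel
\[
w(\lam)=\prod_{i=1}^{s}\left(\frac{\sin(\lambda_i/C)}{\lambda_i/C}\right)^2
\]
is nonnegative and integrable, and $w\gg 1$ on $\la(C)$. Its Fourier transform is bounded and vanishes outside $[-1,1]^s$. We apply Fatou's lemma, expand the square and integrate over $\lam$ first. This gives
\begin{align}\label{expand}
\int_{\la(C)}|I(\lam;\mathfrak{m})|^2\,d\lam
&\ll\liminf_{R\to\infty}\int_{\mathbb{R}^s}w(\lam)\bigg|\int_{Q<|\alpha|\leqslant R}S_{\lam}(\alpha)K(\alpha)\,d\alpha\bigg|^2d\lam\notag\\
&\ll\sum_{\x,\y\in\mathcal{X}}\ \iint_{\Omega(\x,\y)}|K(\alpha)K(\beta)|\,d\alpha\,d\beta,
\end{align}
where
\[
\Omega(\x,\y)=\{(\alpha,\beta)\in\mathfrak{m}^2:\ |\alpha x_i^k-\beta y_i^k|\leqslant 1\ \ (1\leqslant i\leqslant s)\}.
\]
Let $\Gamma(\x,\y)$ denote the double integral in \eqref{expand}.

\medskip
\noindent{\bf Case 1.} $D(\x,\y)=0$. In $\Omega(\x,\y)$, fixing $\alpha$ confines $\beta$ to an interval of length $2|\y|^{-k}$, and fixing $\beta$ confines $\alpha$ to an interval of length $2|\x|^{-k}$. By the Cauchy--Schwarz inequality and \eqref{propK},
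\[
\Gamma(\x,\y)^2\leqslant\iint_{\Omega(\x,\y)}K(\alpha)^2\,d\alpha\,d\beta\ \iint_{\Omega(\x,\y)}K(\beta)^2\,d\alpha\,d\beta\leqslant\frac{16\tau^2}{|\x|^k|\y|^k}.
\]
Since $D(\x,\y)=0$, there are $a,b\in\mathbb{N}$ and a primitive $\z\in\mathbb{N}^s$ with $|x_i|=az_i$ and $|y_i|=bz_i$ for all $i$. As $s>k\geqslant 2$, these pairs contribute to \eqref{expand} an amount
\begin{align}\label{case1}
\ll\tau\sum_{a,b\leqslant P}(ab)^{-k/2}\sum_{\substack{\z\in\mathbb{N}^s\\ |\z|\leqslant P}}|\z|^{-k}\ll\tau P^{s-k}(\log P)^2.
\end{align}

\medskip
\noindent{\bf Case 2.} $D(\x,\y)>0$. Choose $i,j$ attaining the maximum in \eqref{defD}, and put $\Delta=|x_i^ky_j^k-x_j^ky_i^k|$. The inequality $|A^{r}-B^{r}|\geqslant|A-B|^{r}$ holds for $A,B\geqslant 0$ and $r\geqslant 1$. Taking $r=k/2$, we see that
\[
\Delta\geqslant\big||x_iy_j|^k-|x_jy_i|^k\big|\geqslant|x_i^2y_j^2-x_j^2y_i^2|^{k/2}=D(\x,\y)^k .
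\]
The set $\Omega(\x,\y)$ lies in the parallelogram
\[
|\alpha x_i^k-\beta y_i^k|\leqslant 1,\qquad|\alpha x_j^k-\beta y_j^k|\leqslant 1,
\]
whose area is $4/\Delta$. Hence $\Gamma(\x,\y)\leqslant 16\tau^2D(\x,\y)^{-k}$, by \eqref{propK}. Eliminating $\beta$ from the same two inequalities gives $|\alpha|\Delta\leqslant 2P^k$. But $|\alpha|>P^{\frac13-k}$ on $\mathfrak{m}$, so $\Omega(\x,\y)$ is empty unless
\[
D(\x,\y)\leqslant T:=2P^{2-\frac{1}{3k}} .
\]
Now $D(\x,\y)\geqslant 1$, and $D(\x,\y)$ does not depend on the signs of the coordinates. By Lemma \ref{count} and partial summation, the pairs in this case contribute
\begin{align}\label{case2}
\ll\tau^2\sum_{\substack{\x,\y\in\mathbb{N}^s\\ 1\leqslant D(\x,\y)\leqslant T}}D(\x,\y)^{-k}\ll\tau^2T^{s-k+\eps}\ll\tau^2P^{2s-2k-\frac{1}{3k}+\eps},
\end{align}
where we used $s-k\geqslant 1$. The lemma follows from \eqref{expand}, \eqref{case1} and \eqref{case2}.
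\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof}

We first bound the mean value of the error term
\[
E(P,\tau,\lam)=N_{\lam}^{(k)}(P;\tau)-2\tau\J P^{s-k}.
\]

\begin{lemma}\label{mean}
For integers $P\geqslant 2$ and for $0<\tau\leqslant 1$, we have
\[
\int_{\la(C)}|E(P,\tau,\lam)|\,d\lam\ll 1+\tau^{\frac12}P^{\frac{s-k}{2}+\eps}+\tau P^{s-k-\frac{1}{6k}+\eps}\ll P^{s-k-\frac{1}{6k}+\eps}.
\]
\end{lemma}

\begin{proof}
If $|\x|=|x_i|=n\geqslant 1$, then integrating first over $\lambda_i$ shows that the set of $\lam\in\la(C)$ with $|F_{\lam}(\x)|<\tau$ has measure $O(\tau n^{-k})$. Only $O(n^{s-2})$ integer points with $|\x|=n$ have a zero coordinate. Allowing also for $\x=\bm{0}$, we obtain
\[
\int_{\la(C)}\big|N_{\lam}^{(k)}(P;\tau)-N^*_{\lam}\big|\,d\lam\ll 1+\tau\sum_{n\leqslant P}n^{s-k-2}\ll 1+\tau P^{s-k-1}\log P.
\]
The first estimate of the lemma now follows from \eqref{split}, Lemmas \ref{major} and \ref{minor}, and the Cauchy--Schwarz inequality. The second holds because $\tau\leqslant 1$ and $s-k\geqslant 1$.
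\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Since $\la$ is the union of the countably many sets $\la(C)$, we may work within one of them. For $j\geqslant 2$ let $P_j=j^{19k}$, and consider the inequalities
\begin{align}\label{grid}
|E(P_j,l/j,\lam)|\leqslant j^{-1}P_j^{s-k}\qquad(l=0,1,\ldots,j).
\end{align}
The one with $l=0$ always holds, as its left side is zero. By Lemma \ref{mean} and Markov's inequality, the set of $\lam\in\la(C)$ for which at least one of the others fails has measure
\[
\ll j^2P_j^{-\frac{1}{6k}+\eps}\ll j^{-\frac76+\eps}.
\]
These measures have a finite sum. By the Borel--Cantelli lemma, almost every $\lam\in\la(C)$ satisfies \eqref{grid} for all large $j$. Fix such a $\lam$, and recall from Lemma \ref{major} that $0<\J\ll 1$.

The function $N_{\lam}^{(k)}(P;\tau)$ is non-decreasing in $\tau$. Placing $\tau$ between consecutive fractions $l/j$, we deduce from \eqref{grid} that, for large $j$,
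\[
|E(P_j,\tau,\lam)|\leqslant\big(1+2\J\big)j^{-1}P_j^{s-k}\qquad(0<\tau\leqslant 1).
\]
The same function is non-decreasing in $P$, and $P_{j+1}/P_j=1+O(1/j)$. So for large $j$, real $P\in[P_j,P_{j+1})$ and $0<\tau\leqslant 1$, we have
\begin{align*}
|E(P,\tau,\lam)|&\leqslant|E(P_j,\tau,\lam)|+|E(P_{j+1},\tau,\lam)|+2\J\big(P_{j+1}^{s-k}-P_j^{s-k}\big)\\
&\ll j^{-1}P^{s-k}\ll P^{s-k-\frac{1}{19k}}.
\end{align*}
This bound is uniform in $\tau$, and $\frac{1}{19k}>\frac{1}{20k}$. Hence \eqref{main} holds once $P_0$ is large enough.
\end{proof}

We close by noting that the argument also recovers \cite[Theorem 5.1]{SWZ}, which has the error term $\tau P^{s-k-\frac{1}{20k}}$ in the range $P^{-1/2}\leqslant\tau\leqslant 1$. If $\tau\geqslant P^{-2/3}$, then $\tau P^{s-k}\geqslant P^{1/3}$, and the first bound in Lemma \ref{mean} is $O(\tau P^{s-k-\frac{1}{6k}+\eps})$. In \eqref{grid}, replace the fractions $l/j$ by the $O(j\log j)$ numbers $\tau=\exp(-l/j)$ lying in $[P_j^{-2/3},1]$, and multiply the right side by $\tau$. The exceptional measure is still $O(j^{-\frac76+\eps})$. Consecutive values of $\tau$ have ratio $1+O(1/j)$, and for large $j$ the least of them is below $P_{j+1}^{-1/2}$. The two monotonicity steps then give $E(P,\tau,\lam)\ll\tau P^{s-k-\frac{1}{19k}}$ for almost all $\lam$, all large $P$ and all $\tau\in[P^{-1/2},1]$.

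\end{document}
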